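\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}

\title{Free and prescribed mass solutions of fractional Hartree equations:\\
a short proof of multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
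We consider the fractional Choquard equation
\begin{equation}\tag{$*$}
(-\Delta)^s u+\mu u=(I_\alpha*F(u))F'(u)\quad\text{in }\R^N,
\end{equation}
with $N\ge2$, $s\in(0,1)$, $\alpha\in(0,N)$ and an odd or even $F$ of
Berestycki--Lions type. Cingolani, Gallo and Tanaka proved multiplicity of radial
solutions satisfying the Pohozaev identity, both for fixed $\mu>0$ and for fixed mass.
We obtain their two theorems from one short argument: we compose the energy with a
dilation and apply the genus on an open subset of $H^s_r(\R^N)$. The required odd paths
come from the Cauchy--Schwarz inequality. The proof also replaces their assumptions at the
origin, under which every mass carries infinitely many such solutions, by a single weaker
condition that is necessary and sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge2$, $s\in(0,1)$ and $\alpha\in(0,N)$. For $F\in C^1(\R,\R)$ with derivative $f$,
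we look for radial weak solutions $u\in H^s(\R^N)$ of the fractional Hartree equation
\begin{equation}\label{eq:main}
(-\Delta)^s u+\mu u=(I_\alpha*F(u))f(u)\quad\text{in }\R^N .
\end{equation}
Here $I_\alpha(x)=C_{N,\alpha}|x|^{\alpha-N}$ is the Riesz kernel, with Fourier multiplier
$|\xi|^{-\alpha}$. Equations of this kind describe standing waves in mean field models,
such as those for boson stars; see \cite{CGT} for the physical background. One may fix the
frequency $\mu$ (the \emph{unconstrained} problem), or fix the mass $\|u\|_2^2$ and regard
$\mu$ as an unknown (the \emph{constrained} problem).

We write
\[
A(u):=\|(-\Delta)^{s/2}u\|_2^2,\qquad B(u):=\|u\|_2^2,\qquad
\D(u):=\int_{\R^N}(I_\alpha*F(u))F(u).
\]
The energies of the two problems are
\[
\J_\mu:=\tfrac12(A+\mu B-\D),\qquad \mathcal L:=\J_0=\tfrac12(A-\D),
\]
and the Pohozaev identity reads
\begin{equation}\label{eq:poh}
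(N-2s)A(u)+N\mu B(u)=(N+\alpha)\D(u).
\end{equation}
The lower critical, $L^2$-critical and upper critical exponents are
\[
q:=\frac{N+\alpha}{N}\quad<\quad p:=\frac{N+\alpha+2s}{N}\quad<\quad
q^*:=\frac{N+\alpha}{N-2s}.
\]

The unconstrained problem with a power nonlinearity was studied by d'Avenia, Siciliano and
Squassina \cite{DSS}. Ground states for general nonlinearities were found in \cite{MS} when
$s=1$, and in \cite{CGT3} when $s<1$, under the first four of the following conditions:
\begin{itemize}
\item[(F1)] $F\in C^1(\R,\R)$;
\item[(F2)] $|\sigma f(\sigma)|\le C(|\sigma|^{q}+|\sigma|^{q^*})$ on $\R$, for some $C>0$;
\item[(F3)] $F(\sigma)=o(|\sigma|^q)$ as $\sigma\to0$, and
$F(\sigma)=o(\sigma^{q^*})$ as $\sigma\to+\infty$;
\item[(F4)] $F\not\equiv0$;
\item[(F5)] $F$ is odd or even.
\end{itemize}
The corresponding multiplicity theorem is due to Cingolani, Gallo and Tanaka \cite{CGT}.

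\begin{Theorem}\label{thm:free}
Let \textnormal{(F1)--(F5)} hold and let $\mu>0$. Then \eqref{eq:main} has a sequence of
radial solutions $u_n$ satisfying \eqref{eq:poh}, with $\J_\mu(u_n)\to+\infty$.
\end{Theorem}

For a given $m>0$, the constrained problem is
\begin{equation}\label{eq:mass}
(-\Delta)^s u+\mu u=(I_\alpha*F(u))f(u)\ \text{ in }\R^N,\qquad
\|u\|_2^2=m,\qquad \mu>0 .
\end{equation}
One solution was obtained in \cite{CGT2} in the $L^2$-subcritical range, where (F2) and
(F3) are strengthened to
\begin{itemize}
\item[(CF2)] $|\sigma f(\sigma)|\le C(|\sigma|^{q}+|\sigma|^{p})$ on $\R$, for some $C>0$;
\item[(CF3)] $F(\sigma)=o(|\sigma|^q)$ as $\sigma\to0$, and
$F(\sigma)=o(\sigma^{p})$ as $\sigma\to+\infty$.
\end{itemize}
The next statement contains the second multiplicity theorem of \cite{CGT}.

\begin{Theorem}\label{thm:mass}
Let \textnormal{(F1), (CF2), (CF3), (F4), (F5)} hold, and put
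$\Lambda:=\sup_{\sigma>0}|F(\sigma)|/\sigma^p\in(0,+\infty]$.
\begin{itemize}
\item[(i)] For each $k\ge1$ there is $C_k>0$, depending only on $k,N,s,\alpha$, such that for
\[
m>m_k:=(C_k/\Lambda^2)^{1/(p-1)}
\]
problem \eqref{eq:mass} has at least $k$ distinct pairs $(\mu_n,\pm u_n)$ of radial
solutions satisfying \eqref{eq:poh} and $\mathcal L(u_n)<0$.
\item[(ii)] Suppose also that
\begin{equation}\label{eq:zero}
\limsup_{\sigma\to0^+}\frac{|F(\sigma)|}{\sigma^p}=+\infty .
\end{equation}
Then all the $m_k$ vanish. For every $m>0$, problem \eqref{eq:mass} has infinitely many
pairs $(\mu_n,\pm u_n)$ of radial solutions satisfying \eqref{eq:poh}, with
$\mathcal L(u_n)<0$ and $\mathcal L(u_n)\to0$.
\end{itemize}
\end{Theorem}

\begin{Remark}
In \cite{CGT}, part (ii) requires a full limit in \eqref{eq:zero}. For odd $F$ it also
requires a bound on $F(h\sigma)/F(\sigma)$, uniform in $h\in[0,1]$ and small $\sigma>0$.
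Neither is needed here. For example, the odd or even extension of
$\sigma^\beta\sin(\log\sigma)$, with $q<\beta<p$, is now admissible. Condition
\eqref{eq:zero} cannot be weakened: see Remark \ref{rem:sharp}.
\end{Remark}

Two difficulties have to be overcome. First, $f$ is only continuous, and \eqref{eq:poh} is
not known for arbitrary weak solutions. Following \cite{HT,IT,CGT4}, the proof in
\cite{CGT} therefore uses a Palais--Smale--Pohozaev condition and a deformation on an
augmented manifold with an adapted metric. For \eqref{eq:mass} it also uses a Lagrangian
on $\R\times H^s_r(\R^N)$, whose geometry is read from the behaviour of the unconstrained
minimax values as $\mu\to0$ and $\mu\to\infty$.

We use none of these tools. We dilate $u$ until it satisfies \eqref{eq:poh}, or until it has
mass $m$, and call $\Phi(u)$ the energy of the dilated function. In both cases $\Phi$ is a
smooth function of the three numbers $A(u),B(u),\D(u)$. At a function that needs no
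dilation, the chain rule gives
\[
\Phi'(u)=\J_{\nu}'(u),\qquad
\text{where $\nu$ is the value of $\mu$ for which $u$ satisfies \eqref{eq:poh}.}
\]
So the Pohozaev identity holds exactly along Palais--Smale sequences of such functions,
and an ordinary pseudo-gradient flow is enough.

The second difficulty is to bound $\D$ from below on odd paths, since for odd $F$ the
positive and negative parts of $F(u)$ interact with the wrong sign. In \cite{CGT,CGT4} the
quantitative bound is obtained from thin, distant annuli and sharp estimates of the radial
Riesz kernel. We instead test $F(u)$ against a cut-off function that sees only one bump of
$u$. No interaction has to be estimated, and odd and even $F$ are treated together.

Several ingredients come from earlier work. Composing the energy with a projection is the
idea behind the Nehari method \cite{SW}. Mederski \cite{Me} used dilations to project onto
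the Pohozaev manifold of the local unconstrained equation. Bartsch and Soave \cite{BS} and
Jeanjean and Lu \cite{JL2} used mass preserving scalings for $L^2$-supercritical problems.
From them we take the device of projecting almost optimal sets first, and then finding a
Palais--Smale sequence near these sets by the minimax principle of Ghoussoub \cite{Gh}.
The quotient $AB^{p-1}/\D$ behind Proposition \ref{prop:paths} is of Weinstein's type
\cite{We}. For scaled eigenvalue problems, \cite[Remark 1.3]{Sc} observes that critical
points of a scale invariant quotient satisfy the Pohozaev identity. Positivity of the
Riesz form is already used in \cite{CGT}, in a qualitative way. Finally, Jeanjean and Lu
\cite{JL1} shortened the proof of \cite{HT} by using the genus on the $L^2$-sphere; they
treat the local equation, all of whose solutions satisfy the Pohozaev identity. What we add
is the removal of the mass constraint by a dilation, which makes the two problems
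identical in form, and the estimate of Section \ref{sec:paths}.

The paper \cite{CGT} also proves \eqref{eq:poh} for all bounded weak solutions under
H\"older conditions on $f$. That separate result is neither used nor reproved here.

Section \ref{sec:prelim} collects standard facts. Section \ref{sec:paths} constructs the
odd paths, and Section \ref{sec:exist} proves the two theorems.

\section{Preliminaries}\label{sec:prelim}

From now on (F1)--(F5) are in force; note that (CF2), (CF3) imply (F2), (F3). In
particular $F(0)=0$ and $|F|$ is even. Let $H:=H^s_r(\R^N)$ be the Hilbert space of radial
functions in $H^s(\R^N)$, with $\|u\|^2:=A(u)+B(u)$. Put
\[
2^*_s:=\frac{2N}{N-2s},\qquad r:=\frac{2N}{N+\alpha},\qquad\text{so that}\quad
qr=2,\quad q^*r=2^*_s .
\]
We use three classical results:
\begin{itemize}
\item the Sobolev inequality $\|u\|_{2^*_s}^2\le CA(u)$;
\item the compactness of $H\hookrightarrow L^\kappa(\R^N)$ for $2<\kappa<2^*_s$ \cite{Li};
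\item the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL}: the map
$g\mapsto I_\alpha*g$ is bounded from $L^r(\R^N)$ to its dual $L^{r'}(\R^N)$.
\end{itemize}
They give
\begin{equation}\label{eq:D1}
\D(u)\le C\|F(u)\|_r^2\le C'\big(\|u\|^{2q}+\|u\|^{2q^*}\big).
\end{equation}
Since $\||u|^p\|_r\le\|u\|_{2^*_s}\|u\|_2^{p-1}$ by H\"older's inequality, they also give,
with $C=C(N,s,\alpha)$,
\begin{equation}\label{eq:D2}
|F(\sigma)|\le a_1|\sigma|^q+a_2|\sigma|^p\ \text{ on }\R
\quad\Longrightarrow\quad
\D\le C\big(a_1^2B^q+a_2^2AB^{p-1}\big).
\end{equation}

For Schwartz functions $g$ we have
$\int(I_\alpha*g)g=\int|\xi|^{-\alpha}|\hat g|^2$, with the unitary Fourier transform
\cite[Chapter V, \S1]{St}. By the Plancherel and Cauchy--Schwarz formulas,
\begin{equation}\label{eq:CS}
\Big(\int_{\R^N} g\psi\Big)^2\le
\Big(\int_{\R^N}|\xi|^{\alpha}|\hat\psi|^2\Big)\int_{\R^N}(I_\alpha*g)g
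\qquad\text{for }\psi\in C_c^\infty(\R^N).
\end{equation}
Both sides are continuous in $g\in L^r(\R^N)$, so \eqref{eq:CS} holds for all such $g$.

The following properties of $\D$ are well known.

\begin{Proposition}\label{prop:D}
The functional $\D$ is even, of class $C^1$ on $H^s(\R^N)$, and Lipschitz on bounded sets.
If $u_n\wto u$ in $H$, then $\D(u_n)\to\D(u)$ and $\D'(u_n)(u_n-u)\to0$.
\end{Proposition}

\begin{proof}
Evenness follows from (F5). By (F2), $f=f_1+f_2$ with $f_1,f_2$ continuous,
$|f_1(\sigma)|\le C|\sigma|^{q-1}$ and $|f_2(\sigma)|\le C|\sigma|^{q^*-1}$. The Nemytskii
operators $f_1:L^2\to L^{2N/\alpha}$ and $f_2:L^{2^*_s}\to L^{2N/(\alpha+2s)}$ are
continuous and bounded on bounded sets. By H\"older's inequality, $u\mapsto F(u)$ is
therefore $C^1$ from $H^s$ to $L^r$, and its derivative $v\mapsto f(u)v$ is bounded for $u$
in bounded sets. This proves the first assertion, with
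\[
\D'(u)v=2\int_{\R^N}(I_\alpha*F(u))f(u)v .
\]

Let $u_n\wto u$ in $H$ and fix $\kappa\in(2,2^*_s)$. It suffices to argue along
subsequences, so we may assume $u_n\to u$ in $L^\kappa$ and a.e. By (F3), for each $\eps>0$,
\[
|F(\sigma)|^r\le\eps\big(\sigma^2+|\sigma|^{2^*_s}\big)+C_\eps|\sigma|^\kappa .
\]
Hence the functions $|F(u_n)|^r$ are uniformly integrable and tight. Vitali's theorem gives
$F(u_n)\to F(u)$ in $L^r$, so $I_\alpha*F(u_n)\to I_\alpha*F(u)$ in $L^{r'}$. Moreover
$f(u_n)(u_n-u)$ is bounded in $L^r$ and tends to $0$ a.e., hence weakly. Both limits follow.
\end{proof}

We work in the open symmetric set
\[
\U:=\{u\in H:\D(u)>0\}\subset H\setminus\{0\}.
\]
For $k\ge1$, let $\Gamma_k$ consist of the nonempty compact sets $\Sigma=-\Sigma\subset\U$
on which every odd continuous map into $\R^{k-1}$ has a zero. These are the compact sets of
genus at least $k$ \cite{Ra}. Clearly $\Gamma_{k+1}\subset\Gamma_k$. We need three further
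properties.
\begin{itemize}
\item[(G1)] If $\Sigma\in\Gamma_k$ and $h:\Sigma\to\U$ is odd and continuous, then
$h(\Sigma)\in\Gamma_k$.
\item[(G2)] The image of an odd continuous map from
$Q_k:=\{\theta\in\R^k:\max_i|\theta_i|=1\}$ into $\U$ belongs to $\Gamma_k$.
\item[(G3)] If $\Sigma\in\Gamma_{k+1}$ and $w\in H$, then $\Sigma\cap w^\perp\in\Gamma_k$.
\end{itemize}
Property (G1) is immediate and (G2) is the Borsuk--Ulam theorem. For (G3), extend an odd
continuous $h:\Sigma\cap w^\perp\to\R^{k-1}$ to $\Sigma$ by Tietze's theorem and take the
odd part. Then $(h,\langle\cdot,w\rangle):\Sigma\to\R^k$ has a zero.

\section{Multidimensional odd paths}\label{sec:paths}

A single estimate supplies the geometry of both problems.

\begin{Proposition}\label{prop:paths}
For each $k\ge1$ there is $C_k=C(k,N,s,\alpha)>0$ with the following property. If $\tau>0$
and $F(\tau)\ne0$, then some $\Sigma\in\Gamma_k$ satisfies
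\[
\frac{A(u)B(u)^{p-1}}{\D(u)}\le C_k\,\frac{\tau^{2p}}{F(\tau)^2}
\qquad\text{for all }u\in\Sigma .
\]
In particular $\Gamma_k\neq\emptyset$.
\end{Proposition}

\begin{proof}
For $i=1,\dots,k$, fix smooth radial functions $e_i,\psi_i$ with values in $[0,1]$ and
compact support in $\{i<|x|<i+1\}$, such that $\psi_i=1$ on $\supp e_i$ and
\[
d_i:=\meas\{e_i=1\}-\meas\{0<e_i<1\}>0 .
\]
Let $\sigma\in(0,\tau]$ be a maximum point of $|F|$ on $[0,\tau]$. As $|F|$ is even,
$|F|\le|F(\sigma)|=|F(-\sigma)|$ on $[-\tau,\tau]$. Define
\[
\gamma(\theta):=\sigma\sum_{j=1}^k\theta_je_j\quad(\theta\in Q_k),\qquad
\Sigma:=\gamma(Q_k).
\]
Given $u=\gamma(\theta)$, choose $i$ with $\theta_i=\pm1$. Then
$F(u)\psi_i=F(\pm\sigma e_i)$. This function equals $F(\pm\sigma)$ on $\{e_i=1\}$, vanishes
on $\{e_i=0\}$, and has modulus at most $|F(\sigma)|$ elsewhere. Therefore
\[
\Big|\int_{\R^N}F(u)\psi_i\Big|\ge d_i|F(\sigma)|\ge d_i|F(\tau)| .
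\]
By \eqref{eq:CS} with $g=F(u)$ we get $\D(u)\ge cF(\tau)^2>0$, so $\Sigma\in\Gamma_k$ by
(G2). Also $A(u)B(u)^{p-1}\le\|u\|^{2p}\le C\tau^{2p}$. The constants $c,C>0$ depend only
on $N,s,\alpha$ and the fixed functions $e_j,\psi_j$.
\end{proof}

\section{Existence of multiple solutions}\label{sec:exist}

\subsection{A dilation invariant functional}

For $u\in\U$ let
\[
\nu(u):=\frac{(N+\alpha)\D(u)-(N-2s)A(u)}{NB(u)} ,
\]
so that \eqref{eq:poh} means $\mu=\nu(u)$. We treat together the unconstrained case (U),
under the hypotheses of Theorem \ref{thm:free}, and the constrained case (C), under those
of Theorem \ref{thm:mass}. Set
\[
\begin{array}{llll}
\text{(U)}\quad&\M:=\{u\in\U:\nu(u)=\mu\},\quad&\mu_0:=\mu,\quad&\ell:=+\infty;\\[3pt]
\text{(C)}&\M:=\{u\in\U:B(u)=m\},&\mu_0:=0,&\ell:=0 .
\end{array}
\]
The energy is $\J_{\mu_0}$ in both cases, and compactness will hold below the level $\ell$.

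The dilations $T_tu:=u(\cdot/t)$, $t>0$, satisfy
\begin{equation}\label{eq:scale}
A(T_tu)=t^{N-2s}A(u),\qquad B(T_tu)=t^NB(u),\qquad \D(T_tu)=t^{N+\alpha}\D(u).
\end{equation}
They are linear operators on $H$ whose norms are locally bounded in $t$. By density of
smooth functions, $(t,u)\mapsto T_tu$ is continuous.

For each $u\in\U$ there is exactly one $t=t(u)>0$ with $T_tu\in\M$, and it is a smooth
function of $(A(u),B(u),\D(u))\in(0,\infty)^3$. Indeed, in case (C) we have
$t(u)=(m/B(u))^{1/N}$. In case (U) the condition is
\[
(N+\alpha)t^\alpha\D(u)-(N-2s)t^{-2s}A(u)=N\mu B(u).
\]
The left side has positive $t$-derivative and runs from $-\infty$ to $+\infty$, so the
implicit function theorem applies.

Thus $\pi(u):=T_{t(u)}u$ is an odd continuous retraction of $\U$ onto $\M$, and
$\pi\circ T_t=\pi$. Define
\begin{equation}\label{eq:Phi}
\Phi(u):=\J_{\mu_0}(\pi(u))
=\tfrac12\Big(t(u)^{N-2s}A(u)+\mu_0\,t(u)^NB(u)-t(u)^{N+\alpha}\D(u)\Big).
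\end{equation}
Then $\Phi\in C^1(\U)$ is even, $\Phi\circ T_t=\Phi$ for all $t>0$, and $\Phi=\J_{\mu_0}$
on $\M$. Below, $\Phi'(u)\in H^*$ is always the free derivative, with no constraint.

\begin{Lemma}\label{lem:key}
For $u\in\M$ we have $\Phi'(u)=\J_\nu'(u)$ with $\nu=\nu(u)$. Consequently, if $u\in\M$
and $\Phi'(u)=0$, then $u$ satisfies \eqref{eq:main} and \eqref{eq:poh} with frequency
$\nu(u)$.
\end{Lemma}

\begin{proof}
Differentiating \eqref{eq:Phi} at a point where $t(u)=1$ gives
\[
\Phi'(u)=\J_{\mu_0}'(u)+\tfrac N2B(u)\big(\mu_0-\nu(u)\big)\,t'(u).
\]
In case (U), $\nu(u)=\mu_0$ and the last term vanishes. In case (C), $\mu_0=0$ and
$t'(u)=-B'(u)/(NB(u))$, so the last term is $\frac12\nu(u)B'(u)$. This proves the formula.

The functional $\J_\nu$ is $O(N)$-invariant on $H^s(\R^N)$, so its gradient at a radial
function is radial. Hence its critical points in $H$ are weak solutions. Identity
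\eqref{eq:poh} is the definition of $\nu(u)$.
\end{proof}

\subsection{The Palais--Smale condition}

For $b\in\R$ write $\M^b:=\{u\in\M:\Phi(u)\le b\}$.

\begin{Lemma}\label{lem:PS}
Let $b<\ell$.
\begin{itemize}
\item[(i)] There is $\delta\in(0,1)$ such that $A$, $B$, $\D$ and $\nu$ take values in
$[\delta,1/\delta]$ on $\M^b$.
\item[(ii)] If $u_n\in\M^b$ and $\Phi'(u_n)\to0$, then a subsequence converges in $H$ to a
point of $\M^b$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) We first show that $\M^b$ is bounded, and that $\D$ and $\nu$ have positive lower
bounds on it.

In case (U), $\nu=\mu$ and \eqref{eq:poh} holds on $\M$. Hence
\[
\Phi=\frac{(\alpha+2s)A+\alpha\mu B}{2(N+\alpha)}\quad\text{on }\M,
\]
so $\M^b$ is bounded. By \eqref{eq:poh} and \eqref{eq:D1},
$c\|u\|^2\le\D(u)\le C(\|u\|^{2q}+\|u\|^{2q^*})$ on $\M$, with $c>0$. As $q^*>q>1$, both
$\|u\|$ and $\D(u)$ stay away from $0$.

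In case (C), (CF3) gives $|F(\sigma)|\le C_\eps|\sigma|^q+\eps|\sigma|^p$ for every
$\eps>0$. For small $\eps$, \eqref{eq:D2} yields $\D\le C+\frac12A$ on $\M$. On $\M^b$ we
also have $\D\ge A+2|b|$, because $b<0$. Thus $A$ is bounded, $\D\ge2|b|$, and
\[
Nm\,\nu=(N+\alpha)\D-(N-2s)A\ge(\alpha+2s)\D\ge2(\alpha+2s)|b| .
\]

In either case, if $A(u_n)\to0$ or $B(u_n)\to0$ along a sequence in the bounded set $\M^b$,
then $u_n\wto0$. Proposition \ref{prop:D} gives $\D(u_n)\to0$, which is impossible. So $A$
and $B$ also have positive lower bounds, and all the upper bounds follow.

(ii) Pass to a subsequence with $u_n\wto u$. By Lemma \ref{lem:key}, Proposition
\ref{prop:D} and (i),
\[
o(1)=\Phi'(u_n)(u_n-u)=A(u_n-u)+\nu(u_n)B(u_n-u)+o(1)\ge\delta\|u_n-u\|^2+o(1).
\]
So $u_n\to u$. Since $\D(u)\ge\delta$, we have $u\in\U$, and $u\in\M^b$ by continuity.
\end{proof}

\subsection{Minimax values and proofs of the theorems}

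Define
\[
c_k:=\inf_{\Sigma\in\Gamma_k}\max_\Sigma\Phi,\qquad
K_c:=\{u\in\M:\Phi(u)=c,\ \Phi'(u)=0\}.
\]
By (G1) we may replace $\Sigma$ by $\pi(\Sigma)$, so the infimum can be taken over subsets
of $\M$. Lemma \ref{lem:PS}(i) shows that $\Phi$ is bounded below on $\M$, and
$\Gamma_k\ne\emptyset$ by Proposition \ref{prop:paths}. Hence $c_1\le c_2\le\cdots$ are
real numbers.

\begin{Lemma}\label{lem:minimax}
Suppose $c:=c_k<\ell$. Let $\Sigma_n\in\Gamma_k$ be subsets of $\M$ with
$\max_{\Sigma_n}\Phi\to c$. Then $K_c$ meets the closure of $\bigcup_n\Sigma_n$.
\end{Lemma}

\begin{proof}
Fix $b\in(c,\ell)$ and choose $\eps_n\to0^+$ with $\max_{\Sigma_n}\Phi<c+\eps_n^2$. For
large $n$ we have $c+\eps_n^2\le b$, and the closed $\eps_n$-neighbourhood of $\Sigma_n$
lies in $\U$. The latter holds because $\D\ge\delta$ on the bounded set $\M^b$ and $\D$ is
Lipschitz on bounded sets. For these $n$, consider the closed symmetric set
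\[
Z_n:=\{v\in H:\dist(v,\Sigma_n)\le\eps_n,\ c\le\Phi(v)\le c+\eps_n^2\}.
\]

\smallskip\noindent\textbf{Step 1:} \emph{There is $v_n\in Z_n$ with
$\|\Phi'(v_n)\|\le\eps_n$.}

This is the usual deformation argument (compare \cite[Lemmas 2.3 and 3.1]{Wi}). Suppose the
claim fails. Then each $z\in Z_n$ has an open neighbourhood in $\U$ on which
$\Phi'(\cdot)y_z>\eps_n$ for a fixed unit vector $y_z$. Glue these vectors, and the vector
$0$ on $H\setminus Z_n$, by a locally Lipschitz partition of unity, and take the odd part.
Since $\Phi'$ is odd, we obtain an odd locally Lipschitz field $V:H\to H$ with
\[
\|V\|\le1,\qquad \Phi'(v)V(v)\ge0\ \text{ on }\U,\qquad
\Phi'(v)V(v)\ge\eps_n\ \text{ on }Z_n .
\]
Let $\eta$ be the flow of $-V$ at time $\eps_n$; it is odd and continuous. Up to that time,
the trajectory from $u\in\Sigma_n$ stays within $\eps_n$ of $\Sigma_n$, and $\Phi$ does not
increase along it. If $\Phi(\eta(u))\ge c$, the whole trajectory lies in $Z_n$, and then
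$\Phi(\eta(u))\le\Phi(u)-\eps_n^2<c$, which is absurd. So $\Phi<c$ on the compact set
$\eta(\Sigma_n)\in\Gamma_k$, contradicting $c=c_k$.

\smallskip\noindent\textbf{Step 2:} \emph{A subsequence of $(v_n)$ converges to a point of
$K_c$.}

Choose $w_n\in\Sigma_n$ with $\|v_n-w_n\|\le\eps_n$. The triples $(A,B,\D)(w_n)$ lie in
$[\delta,1/\delta]^3$ and differ from $(A,B,\D)(v_n)$ by $o(1)$. Since $t(\cdot)$ is a
continuous function of the triple and $t(w_n)=1$, we get $t_n:=t(v_n)\to1$.

Put $u_n:=T_{t_n}v_n\in\M^b$. Differentiating $\Phi=\Phi\circ T_{1/t_n}$ at $u_n$ gives
\[
\Phi'(u_n)=\Phi'(v_n)\circ T_{1/t_n}\to0 .
\]
Also $\Phi(u_n)=\Phi(v_n)\to c$. By Lemma \ref{lem:PS}(ii), $u_n\to u\in K_c$ along a
subsequence. Then $v_n=T_{1/t_n}u_n\to u$, and so $w_n\to u$.
\end{proof}

\begin{Proposition}\label{prop:LS}
\begin{itemize}
\item[(i)] If $c_k<\ell$, then $K_{c_k}\ne\emptyset$.
\item[(ii)] If $c_k=c_{k+1}<\ell$, then $K_{c_k}$ is infinite.
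\item[(iii)] $\lim_{k\to\infty}c_k\ge\ell$.
\end{itemize}
\end{Proposition}

\begin{proof}
Part (i) follows from Lemma \ref{lem:minimax}.

(ii) Suppose $K_{c_k}$ is finite. Its elements are nonzero, so
$K_{c_k}\cap w^\perp=\emptyset$ for some $w\in H$. Take subsets $\Sigma_n\in\Gamma_{k+1}$
of $\M$ with $\max_{\Sigma_n}\Phi\to c_{k+1}=c_k$. By (G3), Lemma \ref{lem:minimax} applies
to the sets $\Sigma_n\cap w^\perp$. It yields a point of $K_{c_k}\cap w^\perp$, a
contradiction.

(iii) Otherwise there is $b<\ell$ with $c_k<b$ for all $k$, so $\M^b$ contains a member of
each $\Gamma_k$. Let $(\varphi_j)$ be an orthonormal basis of $H$. By the definition of
$\Gamma_k$, some $u_k\in\M^b$ is orthogonal to $\varphi_1,\dots,\varphi_{k-1}$. As $\M^b$ is
bounded, $u_k\wto0$. Hence $\D(u_k)\to0$, contradicting Lemma \ref{lem:PS}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
In case (U) we have $\ell=+\infty$. Proposition \ref{prop:LS} gives $u_k\in K_{c_k}$ for
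every $k$, with $\J_\mu(u_k)=c_k\to+\infty$. Since $\nu=\mu$ on $\M$, Lemma \ref{lem:key}
shows that $u_k$ satisfies \eqref{eq:main} and \eqref{eq:poh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Consider case (C). If $u\in K_c$ with $c<0$, then $\nu(u)>0$ by Lemma \ref{lem:PS}(i). By
Lemma \ref{lem:key}, $(\nu(u),\pm u)$ solve \eqref{eq:mass} and satisfy \eqref{eq:poh}, and
$\mathcal L(u)=c$.

(i) Take $C_k$ from Proposition \ref{prop:paths} and let $m>m_k$. There is $\tau>0$ with
$m^{p-1}F(\tau)^2>C_k\tau^{2p}$. Hence $AB^{p-1}<m^{p-1}\D$ on some $\Sigma\in\Gamma_k$.
Since $\alpha+2s=N(p-1)$, formula \eqref{eq:Phi} gives
\[
\Phi(u)=\tfrac12\,t(u)^{N-2s}\Big(A(u)-\big(m/B(u)\big)^{p-1}\D(u)\Big)<0
\qquad\text{for }u\in\Sigma .
\]
So $c_1\le\dots\le c_k<0$. If these values are distinct, Proposition \ref{prop:LS}(i) gives
$k$ distinct pairs of solutions. If two coincide, Proposition \ref{prop:LS}(ii) gives
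infinitely many.

(ii) Under \eqref{eq:zero} we have $\Lambda=+\infty$, so every $m_k$ is zero. Thus, for any
$m>0$, all the $c_k$ are negative. By Proposition \ref{prop:LS}(i) and (iii) there are
$u_k\in K_{c_k}$ with $\mathcal L(u_k)=c_k\to0^-$. A subsequence along which $c_k$ is
strictly increasing gives distinct pairs.
\end{proof}

\begin{Remark}\label{rem:sharp}
Condition \eqref{eq:zero} is necessary in Theorem \ref{thm:mass}(ii). If it fails, then
$\Lambda<\infty$ by (CF3). For a solution of \eqref{eq:mass} satisfying \eqref{eq:poh},
estimate \eqref{eq:D2} with $a_1=0$ and $a_2=\Lambda$ gives
\[
(N-2s)A(u)<(N+\alpha)\D(u)\le C\Lambda^2m^{p-1}A(u).
\]
So no such solution exists when $\Lambda^2m^{p-1}\le(N-2s)/C$. This also shows that the
dependence of $m_k$ on $F$ is optimal, up to a factor depending only on $k,N,s,\alpha$.
\end{Remark}

\end{document}
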